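\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\g{{\mathfrak g}}
\newcommand\h{{\mathfrak h}}
\newcommand\n{{\mathfrak n}}
\renewcommand\a{{\mathfrak a}}
\renewcommand\t{{\mathfrak t}}
\newcommand\K{{\mathbb K}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\X{{\mathfrak X}}
\newcommand\V{{\mathcal V}}
\newcommand\eps{\varepsilon}
\newcommand\op{{\rm op}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Supp{\operatorname{Supp}}
\newcommand\Frac{\operatorname{Frac}}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[subsection]
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Prop]{Example}
\newtheorem{defi}[Prop]{Definition}
\numberwithin{equation}{section}
\title[Noncommutative spherical homogeneous spaces]{Uniqueness property for noncommutative spherical homogeneous spaces}
\author{Claude}
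\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Losev proved that a spherical homogeneous space of a connected reductive group $G$ is determined by its weight lattice, valuation cone and colors. We remove commutativity from this theorem: we give a complete system of birational invariants for all associative multiplicity free $G$-algebras without zero divisors. Besides the three classical invariants, it consists of the commutation form of the highest weight vectors, a set of marked walls of the valuation cone, and finitely many scalars attached to subdiagrams of types $A$ and $C$. Neither finite generation nor normality is assumed, and highest weight vectors need not commute. We also compute the group of equivariant automorphisms.
\end{abstract}
\maketitle

\section{Introduction}
We start with the setting and the basic terminology.

The ground field $\K$ is algebraically closed of characteristic zero, $G$ is a connected reductive group, $T\subset B$ are a maximal torus and a Borel subgroup, and $\Pi$ is the set of simple roots. A {\it spherical algebra} is an associative unital $\K$-algebra $A$ without zero divisors, with a rational action of $G$ by automorphisms, in which every simple $G$-module occurs at most once. Thus $A=\bigoplus_{\lambda\in\Gamma}A_\lambda$, where $A_\lambda$ is simple of highest weight $\lambda$ and $\Gamma$ is a monoid, the {\it weight monoid}.

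Such an algebra has a skew field of fractions $\Frac A$, and the largest rational $G$-submodule $\widehat A$ of $\Frac A$ is again a spherical algebra (Lemma \ref{Lem:Ore}). We call $A$ {\it homogeneous} if $A=\widehat A$. The model example is $\K[G/H]$ for a quasiaffine spherical homogeneous space $G/H$. To classify homogeneous spherical algebras is the same as to classify all spherical algebras up to equivariant isomorphism of their skew fields.

The commutative case is well understood. Luna \cite{Lu2} proposed a combinatorial classification of spherical homogeneous spaces. Its uniqueness part is Losev's theorem \cite{Lo}: such a space is determined by its weight lattice, valuation cone and colors. For the existence part see \cite{BP}, \cite{C}. Avdeev and Cupit-Foutou \cite{AC} reproved Losev's theorem by means of the moduli scheme of Alexeev and Brion \cite{AB}, and also treated non-normal affine varieties.

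Noncommutative spherical algebras occur in representation theory. The best known one is the quotient of $U(\g)$ by the Joseph ideal \cite{J}, which Braverman and Joseph \cite{BJ} constructed by deformation theory. Others are found among Dixmier algebras, see \cite{M}; for ${\rm SL}_2$ these were classified by Smith \cite{S}. In these works the action of $\g$ is inner. Our aim is a uniqueness theorem for all spherical algebras.

We now define the invariants. The {\it weight lattice} is $\X:=\Z\Gamma$. For $\lambda\in\X$ there is a $B$-eigenvector $f_\lambda\in\Frac A$ of weight $\lambda$, unique up to a scalar. Hence
$$f_\lambda f_\mu=q(\lambda,\mu)f_\mu f_\lambda$$
for an alternating bicharacter $q$ of $\X$, the {\it commutation form}. Put $\X_0:=\{\lambda\in\X\mid q(\lambda,\cdot)=1\}$.

For $\alpha\in\Pi$ let $F_\alpha\in\g$ be a root vector of weight $-\alpha$. The {\it color monoids} of $A$ are
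$$\Gamma^\alpha:=\{\lambda\in\X\mid F_\alpha^nf_\lambda=0\text{ for some }n\}.$$
For $A=\K[G/H]$ the monoid $\Gamma^\alpha$ is cut out by the colors that $\alpha$ moves.

An element $\nu\in\X$ is a {\it tail} if $A_{\lambda+\mu-\nu}\subset A_\lambda A_\mu$ for some $\lambda,\mu\in\Gamma$. The tails span a finitely generated cone (Corollary \ref{Cor:Psi}). The {\it valuation cone} $\V$ consists of the elements of $\Hom(\X,\Q)$ that are nonpositive on all tails. The smallest nonzero tail on an extremal ray of the tail cone is a {\it spherical root}. So the set $\Psi$ of spherical roots is in bijection with the set of walls of $\V$. We call $\sigma\in\Psi$ a {\it Poisson root} if $\sigma\in\X_0$ and $ab-q(\lambda,\mu)ba$ has a nonzero component in $A_{\lambda+\mu-\sigma}$ for some $\lambda,\mu$ and some $a\in A_\lambda$, $b\in A_\mu$. The set of Poisson roots is denoted by $\Theta$. We will see that a Poisson root is the highest root of a connected subdiagram of the Dynkin diagram.

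The remaining invariants are continuous. A pair $(\alpha,\gamma)$ is {\it special} if $\alpha\in\Pi\cap\X_0$ lies in the tail cone, $\gamma\in\Theta$, and $\{\alpha\}\cup\Supp\gamma$ has type $C_r$, $r\geqslant2$, with $\alpha=\alpha_1$ and $\Supp\gamma=\{\alpha_2,\ldots,\alpha_r\}$. Definition \ref{defi:par} attaches one element of $\K$ to each special pair, and one to each Poisson root whose support has type $A$. These scalars are the {\it parameters} of $A$.

\begin{Thm}\label{Thm:1}
Let $A,A'$ be spherical algebras that are both homogeneous or have the same weight monoid. They are equivariantly isomorphic if and only if they have the same weight lattice, commutation form, valuation cone, color monoids, Poisson roots and parameters.
\end{Thm}

For commutative algebras $q=1$, $\Theta=\varnothing$ and there are no parameters. This case gives Losev's theorem for all spherical homogeneous spaces (Corollary \ref{Cor:Losev}). The next result is the counterpart of the second theorem of \cite{Lo}. The set $\Psi$ occurring in it is recovered from the invariants in Corollary \ref{Cor:Psi}.

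\begin{Thm}\label{Thm:2}
The equivariant automorphisms of a spherical algebra $A$ are exactly the maps acting on each $A_\lambda$ by $\tau(\lambda)$, where $\tau\in\Hom(\X,\K^\times)$ is trivial on $\Psi$ and on $\alpha$ for every special pair $(\alpha,\gamma)$ with nonzero parameter.
\end{Thm}

The plan of comparing two multiplication laws at the first weight where they differ comes from \cite{AB}, \cite{AC}. From \cite{AC} we also take the description of commutative first order deformations. The results of \cite{Lo} are not used. Section \ref{S:not} lists our conventions, Section \ref{S:prelim} collects preliminary material, and Section \ref{S:proof} contains the proofs.

We close with applications and examples, see Subsection \ref{SS:ex}. A spherical algebra with $q=1$ and $\Theta=\varnothing$ is commutative. Both kinds of parameters are needed in Theorem \ref{Thm:1}. Two features of the commutative theory are lost: spherical roots may be linearly dependent, in contrast with Brion's theorem \cite{Br}, and the weight monoid of a homogeneous algebra need not be saturated. Like \cite{Lo}, this paper concerns uniqueness only. We do not determine which systems of invariants occur.

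\section{Notation, terminology and conventions}\label{S:not}
Lie algebras are denoted by German letters, and $U$ is the unipotent radical of $B$. Simple roots in a connected diagram are numbered as in Bourbaki. We write $\nu'\leqslant\nu$ if $\nu-\nu'\in\Z_{\geqslant0}\Pi$. We identify $\g^*$ with $\g$ by an invariant form that is rational and positive definite on weights.

\smallskip
\begin{center}
\begin{tabular}{lp{9.3cm}}
$e_\beta$& root vectors with $(e_\beta,e_{-\beta})=1$, so $[e_\beta,e_{-\beta}]=\beta$\\
$E_\alpha,H_\alpha,F_\alpha$& an $\mathfrak{sl}_2$-triple attached to $\alpha\in\Pi$\\
$\lambda_\alpha$& the number $\langle\lambda,\alpha^\vee\rangle$\\
$N$& the monoid $\X\cap\Z_{\geqslant0}\Pi$\\
$\Supp\nu$& the set of simple roots occurring in $\nu$\\
$V(\lambda)$& the simple $G$-module of highest weight $\lambda$
\end{tabular}
\end{center}
\smallskip

A simple root is {\it black} if it is orthogonal to $\X$, and {\it white} otherwise. For a white root $v$, let $J_v$ consist of $v$ and of the connected components of the set of black roots that are adjacent to $v$. Let $\theta_v$ be the highest root of $J_v$, and let $\bar v$ be the projection of $v$ to the orthogonal complement of the black roots. The vector $\bar v$ has nonnegative coefficients and support $J_v$. Hence
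\begin{equation}\label{eq:bar}
(\bar v,v)>0\geqslant(\bar v,w)\quad\text{for every white }w\ne v.
\end{equation}
The {\it base} of $\nu\in N$ is the set of white roots in $\Supp\nu$. The weight $\nu$ is a positive combination of the vectors $\bar v$ with $v$ in its base. In particular, the base determines the support.

\section{Preliminaries}\label{S:prelim}
The material of this section is standard or follows quickly from known results. In Subsection \ref{SS:Ore} we construct $\Frac A$ and $\widehat A$. In Subsection \ref{SS:laws} we view $A$ as a deformation of a graded algebra. Subsection \ref{SS:base} translates infinitesimal deformations into statements about subalgebras of $\g$. Subsection \ref{SS:sym} recalls the theorem of Avdeev and Cupit-Foutou. Throughout, $A$ is a spherical algebra.

\subsection{Skew fields of fractions}\label{SS:Ore}
If $W\subset A$ is a finite dimensional subspace, then the weights occurring in $W^n$ have norm $O(n)$, so $\dim W^n$ grows polynomially. Nonzero $a,b$ with $aA\cap bA=0$ or $Aa\cap Ab=0$ would generate a free algebra. Therefore $A$ is an Ore domain. The actions of $G$ and $\g$ extend to $\Frac A$. Let $R$ be the sum of the finite dimensional rational $B$-submodules of $\Frac A$. It is a subalgebra.

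\begin{Lem}\label{Lem:Ore}
The algebra $R$ is $\g$-stable and $R^U=\bigoplus_{\lambda\in\X}\K f_\lambda$. The algebra $\widehat A$ is spherical with weight monoid $\bigcap_{\alpha\in\Pi}\Gamma^\alpha$.
\end{Lem}
\begin{proof}
For a finite dimensional subspace $M\subset\Frac A$ the space $I_M:=\{a\in A\mid Ma\subset A\}$ is nonzero. If $M$ is $B$-stable, then $I_M$ contains a $B$-eigenvector. So $R=\bigcup_{\lambda\in\Gamma}Af_\lambda^{-1}$. This proves the first assertion and shows that $\widehat A$ is spherical. Its weight monoid is clearly contained in every $\Gamma^\alpha$.

Conversely, let $\lambda\in\bigcap\Gamma^\alpha$. Then $M:=U(\g)f_\lambda$ is isomorphic to $V(\lambda)$, and $I_M$ is $\g$-stable, hence $G$-stable. The product map $V(\lambda)\otimes I_M\to A$ is $\g$-equivariant, hence $G$-equivariant. It follows that the embedding $V(\lambda)\to\Frac A$ is $G$-equivariant.
\end{proof}

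\subsection{Multiplication laws}\label{SS:laws}
Decomposing $\X/\X_0$ into cyclic groups, one finds a bicharacter $\omega$ of $\X/\X_0$ with $q(\lambda,\mu)=\omega(\lambda,\mu)/\omega(\mu,\lambda)$. We fix one for each $q$. The $f_\lambda$ can be normalized so that $f_\lambda f_\mu=\omega(\lambda,\mu)f_{\lambda+\mu}$. Two normalizations differ by a character of $\X$.

Let $C=\bigoplus_{\lambda\in\Gamma}V(\lambda)$ be the commutative algebra with the Cartan product, cf.\ \cite{P}. It is graded by $\X$ and has highest vectors $z_\lambda$ with $z_\lambda z_\mu=z_{\lambda+\mu}$. A {\it cochain of weight $\nu\in N$} is a $G$-equivariant bilinear map $C\times C\to C$ lowering the degree by $\nu$. Identify the $G$-modules $A$ and $C$ by $f_\lambda\mapsto z_\lambda$. The product in $A$ of $a\in V(\lambda)$ and $b\in V(\mu)$ becomes
$$\omega(\lambda,\mu)\sum_{\nu\in N}m_\nu(a,b),$$
where $m_\nu$ is a cochain of weight $\nu$ and $m_0$ is the product of $C$. We call $m=(m_\nu)$ the {\it law} of $A$. The tails are the $\nu$ with $m_\nu\ne0$. A root $\sigma\in\Psi\cap\X_0$ is Poisson if and only if $m_\sigma$ is not symmetric. {\it Rescaling} by a character $\tau$, that is, replacing $f_\lambda$ by $\tau(\lambda)f_\lambda$, replaces $m_\nu$ by $\tau(\nu)m_\nu$.

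We use Gerstenhaber's formalism \cite{Ge}. For cochains $\psi,\phi$, with $\phi$ of weight $\nu$, and for $a,b,c$ of degrees $\lambda_1,\lambda_2,\lambda_3$, put
$$(\psi\circ\phi)(a,b,c):=\omega(\nu,\lambda_3)^{-1}\psi(\phi(a,b),c)-\omega(\lambda_1,\nu)^{-1}\psi(a,\phi(b,c)).$$
Set $[\phi,\psi]:=\phi\circ\psi+\psi\circ\phi$ and $\partial\phi:=[m_0,\phi]$. Maps of the form $\partial\phi$ are {\it coboundaries}. Associativity of $A$ means that
\begin{equation}\label{eq:ass}
\sum_{\nu'+\nu''=\nu}m_{\nu'}\circ m_{\nu''}=0\quad\text{for all }\nu.
\end{equation}
For $\nu\ne0$ let $Z_\nu$ be the space of cochains $\phi$ of weight $\nu$ with $\partial\phi=0$. By (\ref{eq:ass}), $m_\nu\in Z_\nu$ if $\nu$ is not a sum of two nonzero tails. Likewise $m_\nu-m'_\nu\in Z_\nu$ if $m'$ is a second law agreeing with $m$ in all smaller weights.

If $\nu\in\X_0$, then $\partial$ is the Hochschild differential of $C$ up to sign. In this case $Z_\nu=Z_\nu^+\oplus Z_\nu^-$, where $Z^+_\nu$ consists of the symmetric cocycles and $Z^-_\nu$ of the skew biderivations. Suppose all nonzero terms of one of the equations (\ref{eq:ass}) have $\nu',\nu''\in\X_0$. Then this equation also holds for the cochains $m^\op_{\nu'}(a,b):=m_{\nu'}(b,a)$. Moreover, its total antisymmetrization is the weight $\nu$ part of the Jacobi identity for $\sum(m_{\nu'}-m_{\nu'}^\op)$.

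\subsection{Base points}\label{SS:base}
Let $S$ be $\K$, $\K[\eps]/(\eps^2)$ or $\K[\eps,\eta]/(\eps^2,\eta^2)$. Let $C_S$ be $S\otimes C$ with a commutative associative product
$$m_0,\qquad m_0+\eps\phi,\qquad\text{or}\qquad m_0+\eps\phi+\eta\phi'+\eps\eta\psi,$$
where $\phi,\phi',\psi$ are cochains of nonzero weights $\sigma,\sigma',\sigma+\sigma'$. This algebra is graded if $\eps,\eta$ are given the degrees $\sigma,\sigma'$. Let $C_S^\circ$ be obtained by inverting all $z_\lambda$. The {\it depth} of a homogeneous $T$-eigenvector is its degree minus its weight. In particular $\eps,\eta$ have depths $\sigma,\sigma'$. Give $e_\beta$ depth $-\beta$ and $\t$ depth $0$. Then the action of $\g_S:=S\otimes\g$ on $C_S^\circ$ adds depths.

Let $P^-$ be the parabolic subgroup that contains the Borel subgroup opposite to $B$ and corresponds to the black roots. Let $H_0\subset P^-$ be the common kernel of the characters in $\X$. Then $C^\circ_\K$ is the coordinate ring of the open $B$-orbit in $G/H_0$. It is a polynomial algebra over $(C_\K^\circ)^U=\bigoplus_{\lambda\in\X}\K z_\lambda$, on generators of degree $0$ whose depths are positive roots. So all depths lie in $\Z_{\geqslant0}\Pi$. We have
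$$\h_0^\perp=\a\oplus\n,$$
where $\a:=\K\otimes\X\subset\t$ and $\n$ is the nilradical of $\mathfrak p^-$.

Lifting the generators, we get an isomorphism $C_S^\circ\cong S\otimes C^\circ_\K$ of algebras that preserves degrees and depths. Hence there is a {\it base point}, that is, a depth preserving homomorphism of $S$-algebras $o:C_S^\circ\to S$ with $o(z_\lambda)=1$ for all $\lambda$. If $x\in S\otimes\mathfrak u$ has depth $0$, then $o\circ\exp x$ is another base point. Put
$$\h:=\{x\in\g_S\mid o(xa)=0\text{ for all }a\in C^\circ_S\}.$$

\begin{Lem}\label{Lem:base}
\begin{enumerate}
\item $\h$ is a Lie subalgebra. Both $\h$ and $\h^\perp$ are free direct summands of $\g_S$, graded by depth, that reduce to $\h_0$ and $\h_0^\perp$.
\item A $G$-invariant skew biderivation of $C_S$ induces an $\h$-invariant skew form $\h^\perp\times\h^\perp\to S$. If the biderivation lowers degree by $\gamma$, then the form lowers depth by $\gamma$. For $S=\K$ the form determines the biderivation.
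\item If $S=\K$ and the biderivation satisfies the Jacobi identity, then the orthogonal complement in $\g$ of the kernel of the form is a subalgebra.
\item If $S=\K[\eps]/(\eps^2)$ and $e_{-\alpha}\in\h$ for all $\alpha\in\Supp\sigma$, then $\phi=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
Define $da\in\g_S$ by $(da,x)=o(xa)$. This gives a map from the cotangent module at $o$ to $\g_S$. It is injective modulo the maximal ideal of $S$, hence split injective, and its image is $\h^\perp$. Assertion 1 follows. The form in assertion 2 is $(da,db)\mapsto o(\{a,b\})$. It is invariant because $d(ya)=[y,da]$ for $y\in\h$. For $S=\K$ it is the value of an invariant bivector field on $G/H_0$ at one point. An invariant Poisson structure has constant rank, so its characteristic distribution is involutive. This is assertion 3.

In assertion 4, $e_{-\alpha}\in\h$ also for simple $\alpha\notin\Supp\sigma$, by depth. So on each $V(\lambda)$ the map $o$ is the coefficient of $z_\lambda$. This functional is multiplicative for $m_0$, whence $o\circ\phi=0$. The image of $\phi$ spans a $G$-submodule, so $\phi=0$.
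\end{proof}

\subsection{Symmetric cocycles}\label{SS:sym}
\begin{Prop}\label{Prop:sym}
Suppose $\nu\in\X_0$ is not a multiple of a simple root and $Z^+_\nu\ne0$. Then $\dim Z_\nu^+=1$, and $\nu$ and its base appear in the table below. In the first row, moreover, $\alpha^\vee=\beta^\vee$ on $\X$.
\end{Prop}
\begin{center}\small
\begin{tabular}{lll}
support&$\nu$&base\\\hline
$A_1\times A_1$&$\alpha+\beta$&$\{\alpha,\beta\}$\\
$A_r$, $r\geqslant2$&$\alpha_1+\dots+\alpha_r$&$\{\alpha_1,\alpha_r\}$\\
$A_3$&$\alpha_1+2\alpha_2+\alpha_3$&$\{\alpha_2\}$\\
$B_r$, $r\geqslant2$&$\alpha_1+\dots+\alpha_r$&$\{\alpha_1,\alpha_r\}$\\
$B_r$, $r\geqslant2$&$2\alpha_1+\dots+2\alpha_r$&$\{\alpha_1\}$\\
$B_3$&$\alpha_1+2\alpha_2+3\alpha_3$&$\{\alpha_3\}$\\
$C_r$, $r\geqslant3$&$\alpha_1+2\alpha_2+\dots+2\alpha_{r-1}+\alpha_r$&$\{\alpha_2\}$ or $\{\alpha_1,\alpha_2\}$\\
$D_r$, $r\geqslant4$&$2\alpha_1+\dots+2\alpha_{r-2}+\alpha_{r-1}+\alpha_r$&$\{\alpha_1\}$\\
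$F_4$&$\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$&$\{\alpha_4\}$\\
$G_2$&$\alpha_1+\alpha_2$&$\{\alpha_1,\alpha_2\}$\\
$G_2$&$4\alpha_1+2\alpha_2$&$\{\alpha_1\}$
\end{tabular}
\end{center}
\begin{proof}
For finitely generated saturated $\Gamma$, the spaces of symmetric Hochschild cocycles are the weight spaces of the tangent space at $C$ to the Alexeev--Brion moduli scheme, and the proposition is part of \cite[Theorem 3.1]{AC}; see also the earlier paper \cite{BC}. This applies to the monoid $\Gamma'$ of all dominant weights in $\X$. So it is enough to extend a given $\phi\in Z_\nu^+$ to a cocycle for $\Gamma'$.

Form $C_S^\circ$ for the product $m_0+\eps\phi$. Its $U$-invariants are $\bigoplus_{\lambda\in\X}Sz_\lambda$ and have depths $0$ and $\nu$. For $\lambda\in\Gamma'$ and $\alpha\in\Pi$ the element $F_\alpha^{\lambda_\alpha+1}z_\lambda$ is $U$-invariant of depth $(\lambda_\alpha+1)\alpha$, hence zero. So $z_\lambda$ generates a copy of $V(\lambda)$. Therefore the subalgebra of $\g$-finite vectors is $S\otimes\bigoplus_{\lambda\in\Gamma'}V(\lambda)$. Its product gives the required extension.
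\end{proof}

\section{Proofs of Theorems \ref{Thm:1}, \ref{Thm:2}}\label{S:proof}
In Subsection \ref{SS:simple} we compute the components $m_{n\alpha}$ for a simple root $\alpha$ and relate them to $\Gamma^\alpha$. Subsection \ref{SS:adm} describes the other weights $\nu$ with $Z_\nu\ne0$. In Subsection \ref{SS:obs} we show that three kinds of brackets of cocycles are not coboundaries. These obstructions are used twice. In Subsection \ref{SS:graph} they show that linear relations among spherical roots produce no further parameters. In Subsection \ref{SS:end} they show that the same is true for weights off the extremal rays of the tail cone, except for those coming from special pairs.

\subsection{Multiples of a simple root}\label{SS:simple}
This subsection is a noncommutative version of Luna's relations for colors \cite{Lu1}. Fix a white root $\alpha$ and write $E,F$ for $E_\alpha,F_\alpha$. Let $R^\alpha\subset R$ be the subalgebra killed by all $e_\beta$ with $\beta>0$, $\beta\neq\alpha$. It is stable under $E$ and $F$. It contains an element $u$ of weight $-\alpha$ with $Eu=1$, namely $\lambda_\alpha^{-1}f_\lambda^{-1}Ff_\lambda$ for any $\lambda$ with $\lambda_\alpha\ne0$. Since $E$ is locally nilpotent on $R^\alpha$ with kernel $R^U$, we have $R^\alpha=\bigoplus_{n\geqslant0}R^Uu^n$. If $\alpha\in\X$, put $t:=f_{-\alpha}$ and $\chi:=q(\cdot,\alpha)$. If $\alpha\notin\X$, the terms with $t$ below are omitted.

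\begin{Lem}\label{Lem:normal}
For a unique choice of $u$ we have, for all $\lambda\in\X$,
\begin{gather*}
f_\lambda^{-1}uf_\lambda=u+\hbar\lambda_\alpha t,\qquad Fu=-u^2-df_{-2\alpha},\\
f_\lambda^{-1}Ff_\lambda=\lambda_\alpha u+\bigl(\tfrac12\hbar\lambda_\alpha^2+c(\lambda)\bigr)t,
\end{gather*}
where $\hbar,d\in\K$ and $c:\X\to\K$ satisfy the following conditions.
\begin{enumerate}
\item If $\alpha\notin\X$, then $\hbar=0$ and $c=0$.
\item If $\alpha\in\X\setminus\X_0$, then $\hbar=0$ and $c$ is a multiple of $1-\chi$.
\item If $\alpha\in\X_0$, then $c$ is additive, $c(\alpha)=0$ and $\hbar c=0$.
\item If $2\alpha\notin\X_0$, then $d=0$.
\end{enumerate}
The triple $(\hbar,c,d)$ determines all $m_{n\alpha}$.
\end{Lem}
\begin{proof}
Put $\rho_\lambda(x):=f_\lambda^{-1}xf_\lambda$ and $a(\lambda):=f_\lambda^{-1}Ff_\lambda$. The elements $\rho_\lambda(u)-u$, $a(\lambda)-\lambda_\alpha u$ and $Fu+u^2$ are killed by $E$. So they have the form $b(\lambda)t$, $p(\lambda)t$ and $-df_{-2\alpha}$. This gives the formulas if $\alpha\notin\X$. Let $\alpha\in\X$. From $\rho_{\lambda+\mu}=\rho_\mu\rho_\lambda$ and $a(\lambda+\mu)=\rho_\mu(a(\lambda))+a(\mu)$ we get
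\begin{align*}
b(\lambda+\mu)&=\chi(\mu)b(\lambda)+b(\mu),\\
p(\lambda+\mu)&=\chi(\mu)p(\lambda)+p(\mu)+\lambda_\alpha b(\mu).
\end{align*}
The right hand sides must be symmetric in $\lambda,\mu$. Replacing $u$ by $u+kt$ adds $k(\chi-1)$ to $b$ and $-k\alpha^\vee$ to $p$.

If $\chi\ne1$, symmetry shows that $b$ is a multiple of $1-\chi$. For exactly one $u$ we have $b=0$, and then $p$ is a multiple of $1-\chi$.

If $\chi=1$, symmetry gives $b=\hbar\alpha^\vee$. So $c(\lambda):=p(\lambda)-\frac12\hbar\lambda_\alpha^2$ is additive, and $c(\alpha)=0$ for exactly one $u$. Then $[u,t]=-2\hbar t^2$ and $Ft=-2tu+2\hbar t^2$. Substituting these into the identity
$$F\rho_\lambda(u)=\rho_\lambda(Fu)+[\rho_\lambda(u),a(\lambda)]$$
gives $2\hbar p(\lambda)=\hbar^2\lambda_\alpha^2$, that is, $\hbar c=0$.

If $\alpha\notin\X_0$, then $u$ is central in $R^\alpha$. Hence so is $Fu$, which proves condition 4. Finally, the triple determines the algebra $R^\alpha$ together with $F$. So it determines the products $(F^if_\lambda)(F^jf_\mu)$, and thereby the images in $A$ of the highest vectors of weight $\lambda+\mu-n\alpha$ in $A_\lambda\otimes A_\mu$.
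\end{proof}

Rescaling by $\tau$ multiplies $\hbar$ and $c$ by $\tau(\alpha)$, and $d$ by $\tau(2\alpha)$.

\begin{Lem}\label{Lem:colors}
Suppose $\hbar=0$. If $d=0$, then $c=0$. If $d\ne0$, write $df_{-2\alpha}=r^2t^2$ with $r\in\K^\times$, where $t$ is a formal square root of $f_{-2\alpha}$ if $\alpha\notin\X$. Then
\begin{equation}\label{eq:colors}
\Gamma^\alpha=\{\lambda\in\X\mid\text{both }\lambda_\alpha\pm c(\lambda)/r\text{ lie in }2\Z_{\geqslant0}\}.
\end{equation}
Moreover, $\Gamma^\alpha$ and $q$ determine the function $c/r$ up to sign.
\end{Lem}
\begin{proof}
We have $\lambda\in\Gamma^\alpha$ if and only if $n:=\lambda_\alpha\geqslant0$ and $F^{n+1}f_\lambda=0$. On the commutative algebra $\K[u,t]$ we have $Fu=-u^2-r^2t^2$ and $Ft=-2ut$, with $r=0$ if $d=0$. Further, $F^{n+1}f_\lambda=f_\lambda P_n(c(\lambda))$, where $P_n(x):=(F+nu+xt)^{n+1}1$. One computes $P_1(x)=(x^2-r^2)t^2$. By the Leibniz rule, $P_n$ vanishes at every sum of $n$ terms $\pm r$. Its leading term in $x$ is $(xt)^{n+1}$. So
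$$P_n(x)=t^{n+1}\prod_{j=0}^n\bigl(x-(n-2j)r\bigr)$$
for $r\ne0$, and then also for $r=0$. This proves (\ref{eq:colors}). It also shows that for $d=0$ the function $c$ vanishes on $\Gamma$, and hence on $\X$.

Let $d\neq0$. If $\alpha\in\X_0$, the linear functions $\frac12(\alpha^\vee\pm c/r)$ are integral on $\Gamma$, hence on $\X$. They span the extremal rays of the cone dual to $\Gamma^\alpha$ and take the value $1$ at $\alpha$. So $\Gamma^\alpha$ determines them. If $\alpha\in\X\setminus\X_0$, then $\chi^2=1$ because $2\alpha\in\X_0$. The function $c/r$ vanishes on $\ker\chi$ and equals an integer $k$ elsewhere. Since $\chi(\alpha)=1$, the least value of $\alpha^\vee$ on $\Gamma^\alpha\setminus\ker\chi$ is $|k|$.
\end{proof}

\begin{Lem}\label{Lem:types}
Exactly one of the following holds.
\begin{itemize}
\item[(a)] $(\hbar,c,d)=0$, and $\alpha$ is not in the tail cone.
\item[(b)] $\hbar\ne0$, $\alpha\in\Theta$, and $m_\alpha$ is skew.
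\item[(c)] $c\ne0$, $d\neq0$, and $\alpha\in\Psi\setminus\Theta$.
\item[(d)] $\hbar=0$, $c=0$, $d\ne0$, and $2\alpha\in\Psi$.
\end{itemize}
If $\alpha$ lies in the tail cone but not in $\Psi\cap\X_0$, then $\alpha^\vee$ takes even values on $\X_0$.
\end{Lem}
\begin{proof}
The law with $m_\nu=0$ for all $\nu\neq 0$ defines a graded algebra, so its triple is zero. By Lemma \ref{Lem:normal}, a zero triple therefore gives (a).

The highest vectors of weight $\lambda+\mu-\alpha$ in $A_\lambda\otimes A_\mu$ are the multiples of $\lambda_\alpha f_\lambda\otimes Ff_\mu-\mu_\alpha Ff_\lambda\otimes f_\mu$. The image of this vector in $A$ is
$$\Bigl(\lambda_\alpha c(\mu)-\chi(\mu)\mu_\alpha c(\lambda)-\tfrac12\hbar\lambda_\alpha\mu_\alpha(\lambda_\alpha+\mu_\alpha)\Bigr)f_\lambda f_\mu t.$$
If $\hbar\ne0$, the coefficient is nonzero and symmetric in $\lambda,\mu$. The vector changes sign when the factors are exchanged, so $m_\alpha$ is skew. If $c\ne0$ and $\alpha\in\X_0$, the coefficient is a nonzero skew form, so $m_\alpha$ is nonzero and symmetric. If $c\ne0$ and $\alpha\notin\X_0$, the coefficient is nonzero for $\lambda\in2\Gamma$ with $\lambda_\alpha>0$ and $\mu\in\Gamma\setminus\ker\chi$.

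If $\hbar=0$ and $c=0$, then $m_\alpha=0$. Take $f=f_\lambda\in A$ with $n=\lambda_\alpha\geqslant2$. The highest vector $n(f\otimes F^2f+F^2f\otimes f)-2(n-1)Ff\otimes Ff$ has image $-2n^2df^2f_{-2\alpha}$. This gives (d).

In the last assertion we are in case (d), or in case (c) with $\alpha\notin\X_0$. By (\ref{eq:colors}), $\alpha^\vee$ is even on $\Gamma$ in the former case and on $\Gamma\cap\ker\chi$ in the latter. As $\chi^2=1$, the monoid $\Gamma\cap\ker\chi$ generates $\ker\chi$, which contains $\X_0$.
\end{proof}

\subsection{Admissible weights}\label{SS:adm}
\begin{Lem}\label{Lem:twisted}
If $\nu\notin\X_0$ and $\nu\notin\Pi$, then $Z_\nu=0$.
\end{Lem}
\begin{proof}
Make $C^\circ_\K$ a $C$-bimodule by
$$a\cdot x\cdot b:=\omega(\deg a,\nu)^{-1}\omega(\nu,\deg b)^{-1}axb.$$
Then $\phi\in Z_\nu$ is a Hochschild cocycle with values in this bimodule. Choose $\lambda\in\Gamma$ with $q(\lambda,\nu)\ne1$ and put $z:=z_\lambda$. We have $z\cdot x-x\cdot z=kzx$ for some $k\in\K^\times$. The alternating sum of the cocycle identities for $(z,a,b)$, $(a,z,b)$, $(a,b,z)$ gives
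$$\phi(a,b)=a\cdot\xi(b)-\xi(ab)+\xi(a)\cdot b,\qquad\xi(a):=\frac{\phi(z,a)-\phi(a,z)}{kz}.$$
The map $\xi$ is $B$-equivariant and lowers depth by $\nu$. Since $\phi$ is $G$-equivariant, $\zeta:=F_\alpha\xi-\xi F_\alpha$ is a derivation for each $\alpha\in\Pi$. The element $\zeta(z)$ has depth $\alpha-\nu\notin\Z_{\geqslant0}\Pi$, so it is zero. Now $\zeta(za)=\zeta(az)$ gives $kz\zeta(a)=0$. Hence $\xi$ is $\g$-equivariant. It kills every $z_\mu$ by depth, so $\xi=0$ and $\phi=0$.
\end{proof}

Call $\nu$ {\it exceptional} if its support has type $G_2$, $\nu=2\alpha_1+\alpha_2$ and $\alpha_2$ is black. We denote a biderivation and its form from Lemma \ref{Lem:base} by the same letter.

\begin{Lem}\label{Lem:skew}
Let $\nu\in\X_0$ and $0\ne\pi\in Z^-_\nu$. Then $\nu$ is a root, $\dim Z_\nu^-=1$, and
\begin{equation}\label{eq:pi}
\pi(a,e_{-\nu})=\kappa\,(a,\nu)\quad\text{for all }a\in\a,
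\end{equation}
where $\kappa\ne0$. Either $\nu$ is exceptional or it is the highest root of its support. Its base consists of the roots in $\Supp\nu$ that are not orthogonal to $\nu$, and these roots coincide as functions on $\a$.
\end{Lem}
\begin{proof}
The form $\pi$ on $\a\oplus\n$ pairs only elements whose depths add up to $\nu$. It is invariant under $\n\subset\h_0$. For $x,y,z\in\n$ the expression $\pi([x,y],z)$ is skew in $x,y$ and, by invariance, symmetric in $y,z$. So $\pi([\n,\n],\n)=0$. For root vectors $x=e_{-\beta}$, $y=e_{-\beta'}$ in $\n$ and $a\in\a$, invariance under $x$ and under $y$ gives
\begin{equation}\label{eq:beta}
\pi(a,[x,y])=-(a,\beta)\pi(x,y)=-(a,\beta')\pi(x,y).
\end{equation}
No root of $\n$ vanishes on $\a$, so $\pi$ is determined by its restriction to $\a\times\n$. Hence $\nu$ is a root and $\pi(\a,e_{-\nu})\ne0$. By invariance under $e_{-\nu}$, the expression $(a,\nu)\pi(b,e_{-\nu})$ is symmetric in $a,b\in\a$. This proves (\ref{eq:pi}) and $\dim Z_\nu^-=1$.

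We may now assume that $\nu\notin\Pi$. Let $\nu=\beta+\beta'$ be any decomposition into positive roots. Neither summand is orthogonal to $\X$, for otherwise invariance under its negative root vector would give $\pi(\a,e_{-\nu})=0$. So (\ref{eq:beta}) applies. It shows that $\pi(x,y)\ne0$ and $\beta=\beta'=\nu/2$ on $\a$. As $x,y\notin[\n,\n]$, each of $\beta,\beta'$ is the sum of one white root and some black roots. Thus every root $v$ in the base of $\nu$ equals $\nu/2$ on $\a$. In particular $(\nu,v)>0$.

Suppose $\nu+\alpha$ is a root for some $\alpha\in\Supp\nu$. If $\alpha$ is black, then $\nu-\alpha$ is a root too, which we have just excluded. So $(\nu,\alpha)>0$. Two roots with an acute angle add up to a root only if they are short roots of $G_2$. Hence $\nu$ is exceptional.
\end{proof}

\begin{Lem}\label{Lem:exc}
If $\nu$ is exceptional, then $m_\nu=0$.
\end{Lem}
\begin{proof}
The elements of $N$ that are $\leqslant2\nu$ are multiples of $\nu$. So $m_\nu\in Z_\nu$. Suppose $m_\nu\ne0$. By Lemma \ref{Lem:twisted} and Proposition \ref{Prop:sym}, $\nu\in\X_0$ and $m_\nu$ is skew. By (\ref{eq:ass}) in weight $2\nu$ it satisfies the Jacobi identity. By (\ref{eq:pi}) and (\ref{eq:beta}), both $e_\nu$ and $e_{\alpha_1}$ are orthogonal to the kernel of its form. This kernel contains $e_{-\nu-\alpha_1}$ by depth, contradicting Lemma \ref{Lem:base}(3).
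\end{proof}

Call $\nu$ {\it admissible} if $Z_\nu\ne0$ and $\nu$ is neither exceptional nor a multiple of a simple root. An admissible weight lies in $\X_0$ and is described by Proposition \ref{Prop:sym} or by Lemma \ref{Lem:skew}. The only highest roots in the table are those of type $A_r$.

\begin{Lem}\label{Lem:list}
\begin{enumerate}
\item An admissible weight is determined by its base, which has at most two elements.
\item Let $\nu$ be admissible with base $\{v,w\}$. If $\Supp\nu$ is disconnected or $Z^-_\nu\ne0$, then $v^\vee=w^\vee$ on $\X$. This cannot happen if $\bar v\in\Q\X$.
\item If $\nu$ is admissible with connected support and a two-element base, then $(\nu,v)>0$ for some $v$ in the base. For each such $v$ we have $\nu=\theta_v+w$ and $(\theta_v,w)<0$, where $w$ is the other element. Moreover, one of the following holds:
\begin{itemize}
\item[(a)] $J_v=\{v\}$ and $\langle\nu,v^\vee\rangle=1$;
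\item[(b)] $J_v$ has type $A_k$, $k\geqslant2$, and no admissible weight has base $\{v\}$;
\item[(c)] $\Supp\nu$ has type $C_r$, $r\geqslant3$, $v=\alpha_2$, no admissible weight other than $\theta_v$ has base $\{v\}$, and $\theta_v$ is not in the table.
\end{itemize}
\end{enumerate}
\end{Lem}
\begin{proof}
The last claim of assertion 2 follows from (\ref{eq:bar}). The rest is read off from the table and Lemma \ref{Lem:skew}. In assertion 3, $v$ is either end in type $A_r$, it is $\alpha_1$ in type $B_r$, and it is $\alpha_2$ in types $C_r$ and $G_2$.
\end{proof}

\begin{Cor}\label{Cor:Psi}
The tail cone is finitely generated. On an extremal ray containing no simple root, the spherical root is the unique admissible weight. On an extremal ray containing $\alpha\in\Pi$, it is $2\alpha$ if $\alpha\notin\Theta$ and $\Gamma^\alpha=\{\lambda\in\X\mid\lambda_\alpha\in2\Z_{\geqslant0}\}$, and it is $\alpha$ otherwise. Every Poisson root is the highest root of its support.
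\end{Cor}
\begin{proof}
The tail cone is spanned by the nonzero tails $\nu$ that are not sums of two nonzero tails. These include the spherical roots and satisfy $0\ne m_\nu\in Z_\nu$. So each of them is admissible or a multiple of a simple root. It remains to apply (\ref{eq:colors}) and Lemmas \ref{Lem:types}, \ref{Lem:skew}, \ref{Lem:list}.
\end{proof}

\subsection{Obstructions and parameters}\label{SS:obs}
\begin{Prop}\label{Prop:mixed}
Let $\pi\in Z_\gamma^-$ and $\phi\in Z^+_\sigma$ be nonzero, where $\gamma,\sigma\in\X_0$ have disjoint supports. Suppose that $\alpha$ is a white root with $(\alpha,\gamma)<0$, and that either
\begin{enumerate}
\item $\sigma=\alpha$, or
\item $\sigma=\alpha+\delta$ for a white root $\delta$ adjacent to $\alpha$ with $(\delta,\gamma)=0$.
\end{enumerate}
Then $[\pi,\phi]$ is not a coboundary.
\end{Prop}
\begin{proof}
Suppose $[\pi,\phi]=-\partial\psi$. Then $m_0+\eps\phi+\eta\pi+\eps\eta\psi$ is associative. Its commutator is $2\eta$ times a biderivation of $m_0+\eps\phi$ that extends $\pi$. So over $S=\K[\eps]/(\eps^2)$ we obtain an $\h$-invariant form on $\h^\perp$, again denoted by $\pi$. We lift elements of $\h_0$ and $\h_0^\perp$ homogeneously. Since $\sigma-\gamma$ is neither zero nor a root, $e:=e_{-\gamma}$ is its own lift, so $e\in\h\cap\h^\perp$. Put $e':=[e_{-\alpha},e]$.

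{\it Case 1.} The algebra $\h$ contains $y=e_{-\alpha}+\eps h$ for some $h\in\t$. Moving the base point by a multiple of $\eps e_\alpha$, we arrange that $(\alpha,h)=0$. The lift of $\lambda\in\a$ to $\h^\perp$ is orthogonal to $y$, so it is $\ell_\lambda=\lambda-\eps(\lambda,h)e_\alpha$. We have
$$[y,\ell_\lambda]=(\lambda,\alpha)e_{-\alpha}+\eps(\lambda,h)\alpha.$$
Taking $\lambda=\alpha$ shows that $e_{-\alpha}\in\h^\perp$. By depth and (\ref{eq:pi}), $\pi(\ell_\lambda,e)=\kappa(\lambda,\gamma)$ and $\pi(e_{-\alpha},e)=\eps k$ with $k\in\K$. Invariance under $e$, applied to $(\ell_\lambda,e_{-\alpha})$, gives $\pi(\ell_\lambda,e')=-\eps k(\lambda,\gamma)$. Invariance under $y$, applied to $(\ell_\lambda,e)$, now gives
$$k(\lambda,\alpha-\gamma)+\kappa(\alpha,\gamma)(\lambda,h)-\kappa(\gamma,h)(\lambda,\gamma)=0.$$
For $\lambda=\gamma$ we get $k=-\kappa(\gamma,h)$. For $\lambda=\alpha$ we then get $k=0$. Hence $(\lambda,h)=0$ for all $\lambda\in\a$, that is, $h\in\h_0$. So $e_{-\alpha}\in\h$, and $\phi=0$ by Lemma \ref{Lem:base}(4). This is a contradiction.

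{\it Case 2.} Moving the base point by a multiple of $\eps e_\sigma$, we arrange that $e_{-\delta}\in\h$. Also $y=e_{-\alpha}+\eps xe_\delta\in\h$ for some $x\in\K$. Orthogonality to these two elements shows that $\h^\perp$ contains $e_{-\alpha}$ and $\ell=e_{-\delta}-\eps xe_\alpha$. Put $p:=[e_{-\alpha},e_{-\delta}]$. Then $[y,\ell]=p+\eps x\sigma$ and $[y,e]=e'$, while $e$ commutes with $e_{-\delta}$ and $\ell$.

Invariance under $e_{-\delta}$, applied to $(e_{-\alpha},e)$, gives $\pi(p,e)=0$. Invariance under $e$, applied to $(\ell,e_{-\alpha})$, gives $\pi(\ell,e')=0$. Invariance under $y$, applied to $(\ell,e)$, then gives $x\kappa(\sigma,\gamma)=0$. So $x=0$, and again $\phi=0$.
\end{proof}

\begin{Prop}\label{Prop:Serre}
Let $\alpha,\beta\in\Pi\cap\X_0$ and $\langle\alpha,\beta^\vee\rangle=-1$. If $\phi\in Z_\beta^+$ and $\phi'\in Z_{\alpha+\beta}^+$ are nonzero, then $[\phi,\phi']$ is not a coboundary.
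\end{Prop}
\begin{proof}
Suppose $[\phi,\phi']=-\partial\psi$. Averaging $\psi$ and $\psi^\op$, we make $\psi$ symmetric. Then Subsection \ref{SS:base} applies with $S=\K[\eps,\eta]/(\eps^2,\eta^2)$. Put $n:=-\langle\beta,\alpha^\vee\rangle>0$, $E':=[E_\beta,E_\alpha]$ and $F':=[F_\beta,F_\alpha]$. Then $[F_\beta,F']=0$ and
$$[E',F_\alpha]=nE_\beta,\quad[E',F_\beta]=-E_\alpha,\quad[E',F']=-H_\alpha-nH_\beta.$$
Move the base point by suitable multiples of $\eps E_\beta$ and $\eta E'$. Then $\h$ contains homogeneous lifts
$$y=F_\beta-\eps h+\eps\eta kE',\qquad y'=F_\alpha+\eta xE_\beta,$$
where $k,x\in\K$, $h\in\t$ and $(\beta,h)=0$. With $s:=(\alpha,h)$ we compute
\begin{align*}
w:=[y,y']&=F'-\eta xH_\beta+\eps sF_\alpha+\eps\eta knE_\beta,\\
[y,w]&=-2\eta xF_\beta+2\eps sF'-\eps\eta k(H_\alpha+2nH_\beta).
\end{align*}
So the element $[y,w]+2\eta xy-2\eps sw$ of $\h$ equals
$$\eps\eta\bigl(-k(H_\alpha+2nH_\beta)-2xh+2sxH_\beta\bigr).$$
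The vector in parentheses must be orthogonal to $\X$. Pairing it with $\beta$ and with $\alpha$ gives $3kn=4sx=2k(n-1)$. Hence $k=0$, $sx=0$ and $xh\in\h_0$. If $x=0$, reduction modulo $\eps$ and Lemma \ref{Lem:base}(4) give $\phi'=0$. If $h\in\h_0$, reduction modulo $\eta$ gives $\phi=0$.
\end{proof}

\begin{Cor}\label{Cor:adj}
Let $\gamma\in\Theta$ have a one-element base. Then $m_\gamma$ is skew, and $m_\alpha=0$ for every $\alpha\in\Pi\cap\X_0$ with $(\alpha,\gamma)<0$.
\end{Cor}
\begin{proof}
The first claim follows from Lemma \ref{Lem:types} if $\gamma$ is simple, and from Proposition \ref{Prop:sym} otherwise. Since $\gamma$ is a highest root, $\alpha\notin\Supp\gamma$. The elements of $N$ supported on $\{\alpha\}\cup\Supp\gamma$ are the nonnegative integral combinations of $\alpha$ and $\gamma$. So (\ref{eq:ass}) shows that $[m_\gamma,m_\alpha]$ is a coboundary.

Suppose $m_\alpha\ne0$. By Proposition \ref{Prop:mixed}(1) it is not symmetric, so it is skew by Lemma \ref{Lem:types}. Equations (\ref{eq:ass}) in weights $2\alpha$, $\alpha+\gamma$, $2\gamma$ show that $m_\alpha+m_\gamma$ satisfies the Jacobi identity. By (\ref{eq:pi}) and the linear independence of $\alpha,\gamma\in\X$, both $e_\alpha$ and $e_\gamma$ are orthogonal to the kernel of its form. This kernel contains $e_{-\alpha-\gamma}$ by depth, contradicting Lemma \ref{Lem:base}(3).
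\end{proof}

For a special pair $(\alpha,\gamma)$ the corollary gives $m_\alpha=0$. Hence $2\alpha\in\Psi$ and $m_{\alpha+\gamma}\in Z_{\alpha+\gamma}=Z^+_{\alpha+\gamma}$.

\begin{defi}\label{defi:par}
For each pair $(\Gamma,q)$ fix a basis vector in every nonzero $Z^\pm_\nu$ with $\nu$ admissible. If $m_\nu\in Z_\nu$, let $x_\nu$ and $\hbar_\nu$ be the coordinates of its symmetric and skew parts; a coordinate in a zero space is $0$. For a simple root $\alpha$, let $\hbar_\alpha,d_\alpha$ be the scalars of Lemma \ref{Lem:normal}. The {\it parameter} of a Poisson root $\gamma$ is $d_\gamma/\hbar_\gamma^2$ in type $A_1$, and $x_\gamma/\hbar_\gamma$ in type $A_r$, $r\geqslant2$. The {\it parameter} of a special pair $(\alpha,\gamma)$ is $x_{\alpha+\gamma}^2/(d_\alpha\hbar_\gamma^2)$.
\end{defi}

The denominators are nonzero, and the parameters do not change under rescaling. So they are invariants of $A$.

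\subsection{The graph of spherical roots}\label{SS:graph}
Consider the graph whose vertices are the white roots. A spherical root with base $\{v,w\}$ is an {\it edge} joining $v$ and $w$. A spherical root with base $\{v\}$ is a {\it loop} at $v$. Distinct spherical roots have distinct bases. No edge has loops at both ends, because it spans an extremal ray.

\begin{Lem}\label{Lem:obtuse}
The spherical roots other than Poisson loops are linearly independent.
\end{Lem}
\begin{proof}
They lie in an open half-space, so it is enough to show that $(\sigma,\sigma')\leqslant0$ for any two distinct ones. Suppose $(\sigma,\sigma')>0$. We may assume that the base of $\sigma$ is not contained in that of $\sigma'$. Expand each of the two roots in simple roots. We see that $\sigma$ is an edge with base $\{v,w\}$, that $v$ is the only common element of the bases, and that $(\sigma,v)>0$ and $(\sigma',v)>0\geqslant(\sigma',w)$. By Lemma \ref{Lem:list}, $\Supp\sigma$ is connected and $\sigma=\theta_v+w$.

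If $\sigma'$ is an edge, then likewise $\sigma'=\theta_v+w'$. Both $(\theta_v,w)$ and $(\theta_v,w')$ are at most $-\frac12(\theta_v,\theta_v)$, and $(w,w')\leqslant0$. So $(\sigma,\sigma')\leqslant0$, a contradiction.

Thus $\sigma'$ is a loop that is not Poisson, and we are in case (a) of Lemma \ref{Lem:list}(3). Since $\langle\sigma,v^\vee\rangle=1$, Lemma \ref{Lem:types} gives $\sigma'=v\in\X_0$. The cocycle $m_v$ is symmetric, and so is $m_\sigma$ by Lemma \ref{Lem:list}(2). There is no loop at $w$, so $m_w=0$. By (\ref{eq:ass}) in weight $2v+w$, the bracket $[m_v,m_\sigma]$ is a coboundary. This contradicts Proposition \ref{Prop:Serre}.
\end{proof}

In the rest of this subsection $m'$ is a second law on $C$, with the same $\omega$ and $\Psi$, such that $m'_\sigma=k_\sigma m_\sigma$ with $k_\sigma\in\K^\times$ for all $\sigma\in\Psi$. One may take $m'=m$.

\begin{Lem}\label{Lem:path}
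Let $v,\alpha,\delta$ be distinct white roots and $\gamma$ a Poisson loop at $v$. If $\gamma+\alpha$ and $\alpha+\delta$ lie in $\Psi$, then $\delta\in\Theta$ and $k_\gamma k_{\alpha+\delta}=k_\delta k_{\gamma+\alpha}$.
\end{Lem}
\begin{proof}
We have $\gamma,\alpha,\delta\in\X_0$, so $\bar\alpha=\alpha$. By Lemma \ref{Lem:list}(2), both edges have connected supports and symmetric cocycles. So $(\alpha,\gamma)<0$, and $(\delta,\gamma)=0$ because the Dynkin diagram has no cycles. There is no loop at $\alpha$, so $m_\alpha=0$. Hence (\ref{eq:ass}) in weight $\nu=\gamma+\alpha+\delta$ reads
$$\partial m_\nu+[m_\gamma,m_{\alpha+\delta}]+[m_\delta,m_{\gamma+\alpha}]=0.$$
The middle term is not a coboundary, by Proposition \ref{Prop:mixed}(2). It changes sign on passing to opposite cochains. If $m_\delta$ were symmetric, the last term would not change, and subtracting the two equations would give a contradiction. So $\delta\in\Theta$. Comparison with the same equation for $m'$ shows that $(k_\gamma k_{\alpha+\delta}-k_\delta k_{\gamma+\alpha})[m_\gamma,m_{\alpha+\delta}]$ is a coboundary. So the coefficient is zero.
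\end{proof}

\begin{Prop}\label{Prop:graph}
There is a linearly independent subset $\Psi_0\subset\Psi$ containing $\Psi\setminus\Theta$ with the following property. If a character $\tau$ of $\X$ satisfies $\tau(\sigma)=k_\sigma$ for $\sigma\in\Psi_0$, then it does so for all $\sigma\in\Psi$.
\end{Prop}
\begin{proof}
Roots in different connected components of the graph have disjoint bases, so we treat one component at a time. If it has no Poisson loop, we put all its roots in $\Psi_0$ and use Lemma \ref{Lem:obtuse}.

Suppose it has a Poisson loop. Walking along edges from this loop, we get $\bar v\in\Q\X$ for all its vertices $v$. So all its edges have connected supports. Call a vertex $v$ {\it plain} if $J_v=\{v\}$. By the table, there are three kinds of edges:
\begin{itemize}
\item sums of two adjacent simple roots, with both ends plain;
\item edges of type $C_r$, $r\geqslant3$, with $\alpha_1$ plain and $\alpha_2$ not plain;
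\item {\it long} edges, of type $A_r$ or $B_r$ with $r\geqslant3$, with neither end plain.
\end{itemize}

{\it Case 1: there is a long edge.} Among the ends of long edges choose $v$ closest to the Poisson loop. Then $J_v$ has type $A_k$ with $v$ an end, or type $B_k$ with $v$ short, where $k\geqslant2$. Also $v$ carries the Poisson loop or lies on an edge of type $C_r$. In both situations $v$ is the only root of $J_v$ not orthogonal to $\theta_v$. Hence $J_v$ has type $B_2$, and the long edge has type $B_3$ with $v=\alpha_3$.

The ambient connected diagram has type $B_n$ or $F_4$. There is no loop and no other edge at $\alpha_1$. Another edge at $\alpha_3$ can only lead to the last vertex $\alpha_4$ of $F_4$, which lies on no further edge. So the component is a path with exactly one loop. Its roots are linearly independent, and we put them all in $\Psi_0$.

{\it Case 2: there is no long edge.} All edges join neighbors in the Dynkin diagram, so they form a tree. If there are no edges, we put the loop in $\Psi_0$. Otherwise, since a connected Dynkin diagram has at most one multiple bond, at most one vertex is not plain. Such a vertex $v$ is a leaf, and a loop at it can only be the Poisson root $\theta_v$. Let $v_0$ be this vertex if it exists and carries a loop, and any vertex with a Poisson loop otherwise. Put in $\Psi_0$ the edges and the loop at $v_0$. They are linearly independent.

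Lemma \ref{Lem:path} and induction on the distance show that every plain vertex $\delta$ at even distance from $v_0$ is a Poisson root with $\tau(\delta)=k_\delta$. A vertex at odd distance is joined to a vertex with a loop, so it has none. By the choice of $v_0$, there are no other loops.
\end{proof}

\subsection{Completing the proofs}\label{SS:end}
\begin{Prop}\label{Prop:rigid}
Let $m,m'$ be laws on $C$ with the same $\omega$ and the same tail cone. Suppose that $m_\nu=m'_\nu$ whenever $\nu$ is a multiple of a simple root, a spherical root of $m$, or the sum $\alpha+\gamma$ for a special pair of $m$. Then $m=m'$.
\end{Prop}
\begin{proof}
Suppose not, and let $\nu$ be minimal with $\phi:=m_\nu-m'_\nu\ne0$. Then $\phi\in Z_\nu$, so $\nu$ is admissible by Lemma \ref{Lem:exc}. It lies in the tail cone, and by Corollary \ref{Cor:Psi} it is not on an extremal ray. So it is a positive combination of at least two spherical roots. By Lemma \ref{Lem:list}(1), its base has two elements $v,w$, and both carry loops. By Lemma \ref{Lem:list}(2), $\phi$ is symmetric and $\Supp\nu$ is connected.

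Write $\nu=\gamma+w$ with $\gamma=\theta_v$ as in Lemma \ref{Lem:list}(3). The loop at $v$ excludes case (b). In case (c) this loop is $\gamma$, and it is Poisson. In case (a), Lemma \ref{Lem:types} shows that the loop is $\gamma=v\in\X_0$. In both cases $w\in\X_0$.

Suppose $\gamma\in\Theta$. Then $m_w=0$ by Corollary \ref{Cor:adj}, so $\langle\gamma,w^\vee\rangle$ is even by Lemma \ref{Lem:types}. In case (a) this means that $\{w,v\}$ has type $C_2$ with $w$ short. So in both cases $(w,\gamma)$ is a special pair, contrary to the choice of $\nu$.

Hence $\gamma=v$ and $m_v$ is a nonzero symmetric cocycle. The two laws agree in the weights $v$, $2v$, $w$. Subtracting their equations (\ref{eq:ass}) in weight $2v+w$, we see that $[m_v,\phi]$ is a coboundary. This contradicts Proposition \ref{Prop:Serre}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:1}]
Isomorphic algebras have the same invariants. Conversely, suppose the invariants agree. The weight monoids are equal, by hypothesis or by Lemma \ref{Lem:Ore}. So $A,A'$ are given by laws $m,m'$ on the same $C$ with the same $\omega$. They have the same special pairs and, by Corollary \ref{Cor:Psi}, the same $\Psi$.

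{\it Step 1.} We define $k_\sigma\in\K^\times$ for $\sigma\in\Psi$. If $\sigma$ is admissible, then $m'_\sigma=k_\sigma m_\sigma$ for some $k_\sigma$. For a Poisson root of type $A_r$ this is the equality of parameters. In the other cases both cocycles lie in the same line $Z^+_\sigma$ or $Z^-_\sigma$.

If $\sigma$ is a multiple of $\alpha\in\Pi$, both algebras fall under the same case of Lemma \ref{Lem:types}. Put $k_\sigma:=\hbar'/\hbar$ in case (b) and $k_\sigma:=d'/d$ in case (d). In case (c), Lemma \ref{Lem:colors} lets us choose the signs of $r,r'$ so that $c/r=c'/r'$, and we put $k_\sigma:=r'/r$. Rescaling by any $\tau$ with $\tau(\sigma)=k_\sigma$ turns $(\hbar,c,d)$ into $(\hbar',c',d')$; in case (b) this uses the parameter. So it turns every $m_{n\alpha}$ into $m'_{n\alpha}$. In particular $m'_\sigma=k_\sigma m_\sigma$.

{\it Step 2.} Let $(\alpha,\gamma)$ be a special pair with nonzero parameter. The root $\alpha$ lies in no other special pair, since a connected diagram has at most one double bond. Put $k_\alpha:=x'_{\alpha+\gamma}/(k_\gamma x_{\alpha+\gamma})$. The equality of parameters gives $k_\alpha^2=k_{2\alpha}$.

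Take $\Psi_0$ from Proposition \ref{Prop:graph}, and replace $2\alpha$ by $\alpha$ for each such pair. The resulting subset of $\X$ is linearly independent. As $\K^\times$ is divisible, there is a character $\tau$ of $\X$ with $\tau(\sigma)=k_\sigma$ on this subset. Then $\tau(\sigma)=k_\sigma$ for all $\sigma\in\Psi$. Moreover, $m'_{\alpha+\gamma}=\tau(\alpha+\gamma)m_{\alpha+\gamma}$ for all special pairs; if the parameter is zero, both sides vanish.

{\it Step 3.} After $m$ is rescaled by $\tau$, Proposition \ref{Prop:rigid} applies and gives $m=m'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:2}]
An equivariant automorphism acts on $A_\lambda$ by a scalar $\tau(\lambda)$, and $\tau$ extends to a character of $\X$. A character gives an automorphism if and only if it is trivial on all tails. The spherical roots are tails, and so is $\alpha+\gamma$ for a special pair with nonzero parameter. So the stated conditions are necessary. If they hold, rescaling by $\tau$ preserves all triples $(\hbar,c,d)$, all $m_\sigma$ with $\sigma\in\Psi$, and $m_{\alpha+\gamma}$ for all special pairs. By Lemma \ref{Lem:normal} and Proposition \ref{Prop:rigid} it preserves $m$.
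\end{proof}

\subsection{Applications and examples}\label{SS:ex}
\begin{Cor}\label{Cor:comm}
A spherical algebra is commutative if and only if $q=1$ and $\Theta=\varnothing$.
\end{Cor}
\begin{proof}
If $q=1$ and $\Theta=\varnothing$, then all $R^\alpha$ are commutative, all $m_\sigma$ with $\sigma\in\Psi$ are symmetric, and there are no special pairs. Apply Proposition \ref{Prop:rigid} to $m$ and $m^\op$. The converse is clear.
\end{proof}

\begin{Cor}[Losev \cite{Lo}]\label{Cor:Losev}
Spherical homogeneous spaces $X_1,X_2$ with the same weight lattice, valuation cone and colors are equivariantly isomorphic. Here a color $D$ is taken together with its stabilizer and the functional $\varphi_D:\lambda\mapsto{\rm ord}_D(f_\lambda)$.
\end{Cor}
\begin{proof}
We use the standard passage to cones. Replace $G$ by a finite cover for which all line bundles can be linearized. The sum of the colors of $X_i$ is ample, because its complement is affine and the translates of this complement cover $X_i$. So the corresponding $\K^\times$-bundle $\widetilde X_i$ is a quasiaffine spherical homogeneous space of $G\times\K^\times$.

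Its weight lattice is that of $X_i$ plus $\Z(\xi_i,1)$, where $\xi_i$ is the weight of the canonical section. Its valuation cone is the preimage of that of $X_i$. Its colors are the preimages of the colors of $X_i$, and they take the value $1$ at $(\xi_i,1)$. Luna's relations \cite{Lu1} express each simple coroot through the colors it moves, in a way determined by the given invariants. So $\xi_1-\xi_2$ is orthogonal to all coroots. After twisting one linearization by a character of $G$, we have $\xi_1=\xi_2$.

The algebras $\K[\widetilde X_i]$ are homogeneous. Their valuation cones in our sense are the usual ones \cite[Lemma 5.1]{K}. The function $f_\lambda$ is killed by a power of $F_\alpha$ if and only if it has no pole along the colors moved by $\alpha$. So the color monoids agree. Theorem \ref{Thm:1} gives $\K(\widetilde X_1)\cong\K(\widetilde X_2)$, and it remains to take $\K^\times$-invariants.
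\end{proof}

\begin{Ex}
Let $\g$ be simple, not of type $A$, with highest root $\theta$. The quotient of $U(\g)$ by the Joseph ideal is a spherical algebra with $\Gamma=\Z_{\geqslant0}\theta$, see \cite{J}, \cite{BJ}. Any noncommutative spherical algebra with this weight monoid has $q=1$, hence $\Psi=\Theta=\{\theta\}$. It has no parameters, and all its triples $(\hbar,c,d)$ vanish. By Theorem \ref{Thm:1} it is isomorphic to the Joseph quotient.
\end{Ex}

\begin{Ex}
The algebras $D_s$, $s\in\K$, of twisted differential operators on $\mathbb P^n$ are spherical for ${\rm SL}_{n+1}$, with $\Gamma=\Z_{\geqslant0}\theta$ and $\Psi=\Theta=\{\theta\}$. Their discrete invariants do not depend on $s$. An equivariant isomorphism $D_s\to D_{s'}$ is a scalar on $\g$ and preserves commutators, so it is the identity on $\g$. The Casimir element acts by a nonconstant polynomial in $s$. Hence the parameter of $\theta$ takes infinitely many values.

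Now let $n=2r-1$, $r\geqslant3$, and restrict to $G={\rm Sp}_{2r}$. The algebra $D_s$ remains spherical, and its weight monoid is generated by $2\varpi_1$ and $\varpi_2$, where the $\varpi_i$ are the fundamental weights. So $\X=\Z\alpha_1\oplus\Z\gamma$ with $\gamma=2\alpha_2+\dots+2\alpha_{r-1}+\alpha_r$. We have $q=1$, because the algebra of symbols is commutative. The elements $e_{2\varpi_1}$ and $[F_{\alpha_1},e_{2\varpi_1}]$ of $\g$ commute, so $\hbar_{\alpha_1}=0$. By Corollaries \ref{Cor:comm} and \ref{Cor:adj}, $\Theta=\{\gamma\}$ and $m_{\alpha_1}=0$. This leaves finitely many possibilities for the discrete invariants. The Casimir element of $\mathfrak{sp}_{2r}$ again separates infinitely many $D_s$. So the parameter of the special pair $(\alpha_1,\gamma)$ takes infinitely many values.
\end{Ex}

\begin{Ex}
Let $G={\rm GL}(V)$ with $\dim V=4$, and let $A$ be the enveloping algebra of the free two-step nilpotent Lie algebra $V\oplus\Lambda^2V$. By Littlewood's identity, $A$ contains each simple polynomial module once. So $A$ is spherical, $\X$ is the whole character lattice, and $q=1$. Since $[V,V]\neq0$, we have $\alpha_1\in\Theta$. By Corollary \ref{Cor:adj} and Lemma \ref{Lem:types} there is no loop at $\alpha_2$. The Pfaffian shows that $\alpha_1+2\alpha_2+\alpha_3$ is a tail. Hence both possible edges $\alpha_1+\alpha_2$ and $\alpha_2+\alpha_3$ occur, and Lemma \ref{Lem:path} gives $\alpha_3\in\Theta$. Thus the four spherical roots are linearly dependent.
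\end{Ex}

\begin{Ex}
Let $G={\rm SL}_2\times\K^\times$, let $\mu$ be the basic character of $\K^\times$, and let $k$ be a positive integer. Consider the algebra generated by $t^{\pm1}$, $f^{\pm1}$ and a central element $u$, with $tf=-ft$. Give $t,f,u$ the weights $-\alpha,\mu,-\alpha$. The formulas
$$E=\partial/\partial u,\qquad Ft=-2tu,\qquad Ff=2kft,\qquad Fu=-u^2-t^2$$
define an action of $\g$ by derivations. By the computation in Lemma \ref{Lem:colors}, the $\g$-finite vectors form a homogeneous spherical algebra with
$$\Gamma=\{n\alpha+j\mu\mid n\geqslant0,\text{ and }n\geqslant k\text{ if }j\text{ is odd}\}.$$
This monoid is not saturated, and the spherical root $\alpha$ does not lie in $\X_0$.
\end{Ex}

\end{document}
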